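\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{model}[theorem]{Model}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\ind}{\mathsf i}

\begin{document}

\title{\bf Index and order of isolated zeros of complete holomorphic
vector fields in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
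On a complex surface an isolated zero of a complete holomorphic vector
field has Poincar\'e-Hopf index at most $4$. We show that in dimension
$n\ge3$ there is no bound on the index. Let $k\ge2$ and let
$\lambda_1,\dots,\lambda_{n-1}$ be nonzero complex numbers.
\smallskip

{\bf Theorem.} Some complete holomorphic vector field has an isolated zero
of index $k+1$ with eigenvalues $0,\lambda_1,\dots,\lambda_{n-1}$ if and
only if $0$ is in the convex hull of the $\lambda_j$.
\smallskip

{\bf Theorem.} Near an isolated zero with nilpotent linear part, every
holomorphic vector field has solutions that can be continued arbitrarily
many times around a time at which they leave a given ball.
\smallskip

The second theorem yields Ghys's conjecture on the second jet, in every
dimension, for fields whose solutions have sparse singularities. The
conjecture in full is not proved here.
\end{abstract}

\tableofcontents

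\section{Introduction}\label{s1}

Every germ of a smooth real vector field extends to a complete vector field,
because it can be multiplied by a bump function. Holomorphic germs need not
extend in this way, and one is led to ask how degenerate an isolated zero of
a holomorphic flow can be. This problem goes back to {\sc E. Ghys}; it is
one of the two main problems on semicomplete fields discussed in the survey
of {\sc Rebelo \& Reis} \cite{RR23}.

In this paper manifolds are complex, Hausdorff and second countable, and
vector fields are holomorphic. The solution of a vector field $X$ with
initial value $p$ is written $t\mapsto\Phi_t(p)$, $t\in\CC$. The field is
{\em complete} if all its solutions are entire. It is {\em semicomplete} on
an open set $B$ ({\sc Rebelo} \cite{Re96}; {\em univalent} in {\sc Palais}
\cite{Pa}) if for each $p\in B$ the analytic continuation of $\Phi_t(p)$
inside $B$ is single-valued. The continuation is then defined on a maximal
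domain $\Omega_p\subset\CC$, and we call the bounded components of
$\CC\setminus\Omega_p$ the {\em holes} of $\Omega_p$. A complete field is
semicomplete on every open set.

Two integers measure the degeneracy of an isolated zero $p$. The {\em order}
is the degree of the first nonzero jet of $X$ at $p$. The Poincar\'e-Hopf
{\em index} $\ind_p(X)$, also called the multiplicity or Milnor number,
equals the codimension of the ideal of $\mathcal O_p$ generated by the
components of $X$. On curves both are at most $2$. On surfaces the order was
bounded in \cite{Re96}, and the index can be read off from the
classification in \cite{GR,Re00}:

\begin{theorem*}[{\sc Rebelo, Ghys \& Rebelo}]
An isolated zero of a semicomplete vector field on a surface has order at
most $2$ and index at most $4$.
\end{theorem*}

Less is known in higher dimension. {\sc Guillot} \cite{Gu} proved that all
nondegenerate germs are semicomplete. The next case is that of a
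{\em saddle-node}, an isolated zero with exactly one eigenvalue equal to
$0$. {\sc Reis} \cite{Reis} classified the semicomplete saddle-nodes, under
some genericity conditions, when the other eigenvalues lie in an open
half-plane; all of them have index $2$.

Our main result shows that no bound on the index survives in dimension three
or more, and it identifies the saddle-nodes responsible.

\begin{theorem}[\sc Main]\label{main}
Let $\lambda_1,\dots,\lambda_{n-1}\in\CC\setminus\{0\}$ and let $k\ge2$.
The following are equivalent:
\begin{description}
\item[(a)] $0$ is in the convex hull of $\lambda_1,\dots,\lambda_{n-1}$.
\item[(b)] Some contractible $n$-manifold carries a complete vector field
with a unique zero, of index $k+1$ and with eigenvalues
$0,\lambda_1,\dots,\lambda_{n-1}$.
\item[(c)] Some semicomplete vector field has an isolated zero with this
index and these eigenvalues.
\end{description}
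\end{theorem}

\noindent The manifolds are built in Section \ref{s2}, and the proof is
completed in Section~\ref{s6}.
\medskip

For the order the opposite behavior is expected (see \cite{RR23}):

\begin{conjecture*}[{\sc Ghys}]
In every dimension, an isolated zero of a semicomplete vector field has
order at most $2$.
\end{conjecture*}

This holds whenever an invariant curve passes through the zero, but
{\sc G\'omez-Mont \& Luengo} \cite{GL} found germs in dimension three with
no such curve. {\sc Rebelo \& Reis} \cite{RR16} proved the conjecture for
fields on compact threefolds whose automorphism group has dimension at least
two. Theorem \ref{main} shows that a merely formal invariant curve can carry
a zero of any order (Example \ref{formal}). Our remaining results use no
invariant curves. For them we assume:

{\em\begin{itemize}
\item $B$ is the open unit ball of $\CC^n$,
\item $X$ is a vector field on a neighborhood of $\ov B$,
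\item the origin is the only zero of $X$ in $\ov B$.
\end{itemize}}

For $p\in B$ let $r(p)\in(0,\infty]$ be the radius of the largest disk
centered at $t=0$ on which $\Phi_t(p)$ is holomorphic with values in $B$. An
{\em exit time} of $p$ is a number $a\in\CC$ with $|a|=r(p)$ such that
$\Phi_t(p)$ tends to a point of $\partial B$ as $t\to a$ in that disk. Every
$p\ne0$ has one (Lemma \ref{radius}).

\begin{theorem}\label{spiral}
Assume $DX(0)$ is nilpotent, and let $L>0$. Arbitrarily near the origin
there are points $p\ne0$ having an exit time $a$ for which the germ at $s=0$
of
\[
s\mapsto\Phi_{a-ae^s}(p)
\]
extends to a holomorphic map $\{|s|<L\}\to B$.
\end{theorem}

\noindent Semicompleteness is not assumed here. When it holds, the spiral
closes up:

\begin{corollary}\label{annulus}
Assume $X$ is semicomplete on $B$ and $DX(0)$ is nilpotent. For every $L>0$
there are points $p$ arbitrarily near the origin, and $a\notin\Omega_p$ with
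$|a|=r(p)$, such that
\[
\{e^{-L}|a|<|t-a|<e^{L}|a|\}\subset\Omega_p.
\]
Hence a semicomplete field all of whose domains $\Omega_p$ are simply
connected has a nonzero eigenvalue at the origin.
\end{corollary}

\begin{proof}
Apply Theorem \ref{spiral} with $L+\pi$ in place of $L$. An exit time of $p$
cannot belong to $\Omega_p$.
\end{proof}

\begin{theorem}\label{jet}
Assume $X$ is semicomplete on $B$ and satisfies:
\begin{description}
\item[(*)] There are $C>0$ and $0\le\delta<1/2$ such that, for every
$p\in B$ and every disk of radius $R\ge1$, the points of that disk lying in
holes of $\Omega_p$ can be covered by $CR^\delta$ disks of radius $1$.
\end{description}
Then the order of $X$ at the origin is at most $2$.
\end{theorem}

\noindent Theorems \ref{spiral} and \ref{jet} are proved in Section
\ref{s6}.

\begin{remark}
We do not know how to remove hypothesis (*), so Ghys's conjecture is not
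settled here. Nor do we know whether the index is bounded on {\em compact}
manifolds of a given dimension: those of Theorem \ref{main} are open.
\end{remark}

\subsection{Lie group actions}

Complete vector fields on a manifold $M$ are the generators of holomorphic
actions of the additive group $\CC$. An action of the multiplicative group
$\CC^*$ is linearizable near each fixed point, so its isolated fixed points
have index $1$. By contrast:

\begin{corollary}
For all $n\ge3$ and $\mu\ge1$ there is a holomorphic action of $\CC$ on a
contractible $n$-manifold with exactly one fixed point, at which the
generator has index $\mu$.
\end{corollary}

\begin{proof}
For $\mu=1$ take a linear action on $\CC^n$. For $\mu\ge2$ use Model
\ref{model} with $k=\mu-1$ and $\lambda_j=(-1)^j$.
\end{proof}

The construction in Section \ref{s2} exploits the Stokes phenomenon of
Euler's equation; its role for planar saddle-nodes is described by
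{\sc Martinet \& Ramis} \cite{MR}. The argument of Section \ref{s5} is a
local form, for plurisubharmonic weights, of the vanishing theorem of
{\sc Bott} \cite{Bott} for vector fields without zeros. Index formulas for
foliated affine structures on compact manifolds are due to
{\sc Deroin \& Guillot} \cite{DG}. The plurisubharmonicity of $-\log r$ is a
Hartogs-type statement, and is an elementary relative of the theorem of
{\sc Brunella} \cite{Br} on the leafwise Poincar\'e metric.

\section{Complete vector fields with a zero of arbitrary index}\label{s2}

In this section $k\ge1$ and $0$ is in the convex hull of the nonzero numbers
$\lambda_1,\dots,\lambda_{n-1}$. Consequently:
\begin{equation}\label{siegel}
\text{for each $t\in\CC$ there is a $j$ with }|e^{\lambda_jt}|\ge1.
\end{equation}

\begin{model}\label{model}
On $\CC\times\CC^{n-1}$, with coordinates $(z,w)$, set
\[
X=z^{k+1}\pd z+\sum_{j=1}^{n-1}\bigl(\lambda_jw_j+kz^k(1-w_j)\bigr)\pd{w_j}.
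\]
The origin is the only zero, and the eigenvalues there are
$0,\lambda_1,\dots,\lambda_{n-1}$. The last $n-1$ components, together with
$z$, are local coordinates, so $\ind_0(X)=k+1$. The hyperplane $D=\{z=0\}$
is invariant and $X$ is linear on it.

Off $D$ put
\[
t=-\frac1{kz^k},\qquad v_j=\frac{w_j-1}{\lambda_jt}.
\]
Then $Xt=1$ and $Xw_j=\lambda_jw_j+(w_j-1)/t$, whence
$Xv_j=\lambda_jv_j+1/t$. Let $E_j$ be an entire primitive of
$(e^{-\lambda_jt}-1)/t$. Since $X(k\log z)=-1/t$, the functions
\[
c_j=e^{-\lambda_jt}v_j-E_j(t)+k\log z
\]
are first integrals. The vector $c=(c_1,\dots,c_{n-1})$ is well defined in
\[
Q=\CC^{n-1}/\,2\pi ik\ZZ\cdot(1,\dots,1).
\]
The map $\iota=(t,c)\colon\CC^n\setminus D\to\CC\times Q$ has triangular
invertible Jacobian and carries $X$ to $\partial/\partial t$. Consider the
following open neighborhood of $D$:
\[
N=\{(z,w):\ k|z|^k|w_j|<\pi|\lambda_j|,\quad j=1,\dots,n-1\}.
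\]

\begin{lemma}\label{inj}
$\iota$ is injective on $N\setminus D$.
\end{lemma}

\begin{proof}
Suppose $\iota(z,w)=\iota(z',w')$. Choose the logarithms so that the two
values of $c$ agree in $\CC^{n-1}$. The two points have the same $t$, so
$k\log z'-k\log z=2\pi i\ell$ with $\ell\in\ZZ$. Therefore
\begin{equation}\label{jump}
w_j-w'_j=2\pi i\ell\,\lambda_jt\,e^{\lambda_jt},\qquad j=1,\dots,n-1.
\end{equation}
By the definition of $N$ we have $|w_j-w'_j|<2\pi|\lambda_jt|$ for all $j$.
Now (\ref{siegel}) forces $\ell=0$, and then $z=z'$ and $w=w'$.
\end{proof}

Let $M$ be the space obtained by gluing $N$ to $\CC\times Q$ along the open
embedding $\iota|(N\setminus D)$. Because $t\to\infty$ as $z\to0$, the graph
of this embedding is closed in $N\times(\CC\times Q)$. So $M$ is Hausdorff,
and is a complex $n$-manifold. The fields $X$ and $\partial/\partial t$ glue
to a vector field on $M$. As a set, $M$ is the disjoint union of $D$, where
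the flow is linear, and $\CC\times Q$, where it is a translation. Hence:

\begin{itemize}
\item {\em The vector field on $M$ is complete, and its only zero is the
origin of $N$.}
\end{itemize}

Finally $M\setminus D=\CC\times Q$ has the homotopy type of a circle. Along
a small meridian of $D$ the vector $c$ increases by $2\pi ik(1,\dots,1)$, so
the meridian generates $\pi_1(M\setminus D)$. Thus the boundary
$D\times S^1$ of a closed tubular neighborhood of $D$ includes into
$M\setminus D$ as a homotopy equivalence. It follows that $M$ has the
homotopy type of that neighborhood, so $M$ is contractible.
\end{model}

\section{Other examples}\label{s3}

\begin{example}\label{formal}
The field of Model \ref{model} has a formal invariant curve
$w=\hat\varphi(z)$, found term by term because the $\lambda_j$ are nonzero.
The formal substitution $w\mapsto w-\hat\varphi(z)$ turns it into
\[
z^{k+1}\pd z+\sum_j(\lambda_j-kz^k)w_j\pd{w_j}.
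\]
For $k\ge2$ the latter field is not semicomplete on any neighborhood of the
origin, since its solutions on the $z$-axis are $z=(-kt)^{-1/k}$. Thus:
\begin{itemize}
\item{\em A complete vector field can vanish to arbitrary finite order along
a smooth formal invariant curve.}
\end{itemize}
\end{example}

\begin{example}
Restrict the same field to a ball $B\subset N$ centered at the origin. Then
no $\Omega_p$ has a hole. For $p\in D$ this is the maximum principle. For
$p\notin D$ use the function $t$ as time, and take a Jordan curve in the
domain of the solution. It cannot surround $t=0$, for (\ref{jump}) would
then hold with $\ell=\pm1$ and $w=w'$. As the equations for $w$ are linear,
the solution extends to the interior of the curve, and it stays in $B$ by
the maximum principle. Therefore:
\begin{itemize}
\item{\em In Theorem \ref{spiral} and Corollary \ref{annulus}, ``nilpotent''
cannot be weakened to ``not invertible''.}
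\end{itemize}
\end{example}

\begin{example}
The field $\sum z_j^2\,\partial/\partial z_j$ extends to $(\CC P^1)^n$ and
has order $2$ at the origin. The nonzero components of its solutions are
$1/(p_j^{-1}-t)$, so the complement of $\Omega_p$ is covered by $n$ disks of
radius $\sqrt n$. Hypothesis (*) holds with $\delta=0$, and the bound in
Theorem \ref{jet} is attained.

The complete field $z_1^3\,\partial/\partial z_2$ has order $3$ and its
domains $\Omega_p$ are convex. So the zero has to be isolated in Theorems
\ref{spiral} and \ref{jet}.
\end{example}

\section{Consequences of isolation and nilpotency}\label{s4}

In this section and the next, $B$, $X$ and $r$ are as in the Introduction,
and
\[
u=-\log r\colon B\to[-\infty,\infty).
\]

\begin{lemma}\label{radius}\mbox{}
\begin{description}
\item[(a)] $r\colon B\to(0,\infty]$ is continuous and $|X(p)|\le1/r(p)$.
\item[(b)] If $p\ne0$ and $|t|<r(p)$ then $|r(\Phi_tp)-r(p)|\le|t|$.
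\item[(c)] Each $p\ne0$ has an exit time. If $a$ is one, then
$r(\Phi_tp)\le|t-a|$ for $|t|<r(p)$.
\end{description}
\end{lemma}

\begin{proof}
(a) The inequality is Cauchy's estimate. Lower semicontinuity comes from
continuous dependence on initial values. If $p_j\to p$ and $r(p_j)\ge R$,
a subsequence of the solutions converges on $\{|t|<R\}$ to a solution
through $p$ with values in $\ov B$. These values are in $B$ by the maximum
principle, so $r(p)\ge R$.

(b) Plainly $r(\Phi_tp)\ge r(p)-|t|$. If $r(\Phi_tp)>|t|$ the two points can
be exchanged, and otherwise the reverse inequality is trivial.

(c) By (a), $r(p)$ is finite. The solution has bounded derivative, so it
extends continuously to $\{|t|\le r(p)\}$. If all its values there were in
$B$ it would extend, with values in $B$, to a larger disk. Hence an exit
time $a$ exists. If $r(\Phi_tp)>|t-a|$, the solution would tend to a point
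of $B$ along the segment from $t$ to $a$, which is absurd.
\end{proof}

In particular $u$ is locally bounded on $B\setminus\{0\}$, and $p\to0$
whenever $r(p)\to\infty$.

\begin{proposition}\label{psh}
The function $u$ is plurisubharmonic. If $DX(0)$ is nilpotent then
$u(p)\le\nu\log|p|+C$ near the origin, with $\nu=1/(2n-1)$.
\end{proposition}

\begin{proof}
Let $p(\zeta)$, $|\zeta|\le1$, be an affine disk in $B$, and let $H$ be a
polynomial with $u(p(\zeta))\le\operatorname{Re}H(\zeta)$ for $|\zeta|=1$.
We must show that
\[
s_0:=\min_{|\zeta|\le1}r(p(\zeta))\,|e^{H(\zeta)}|
\]
is at least $1$. Suppose $s_0<1$. The map
$(\zeta,b)\mapsto\Phi_{be^{-H(\zeta)}}(p(\zeta))$ is holomorphic for
$|\zeta|\le1$, $|b|<s_0$. On the compact set $|\zeta|=1$, $|b|\le s_0$ it is
defined and its norm is at most some $\rho<1$. By the maximum principle its
norm is at most $\rho$ throughout. This contradicts Lemma \ref{radius}(c) at
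a point where the minimum is attained.

Now let $J=DX(0)$ be nilpotent. For $R\ge1$ and $|t|\le R$ we have
$\|e^{tJ}\|\le C_1R^{n-1}$, and $|X(z)-Jz|\le C_2|z|^2$ on $B$. Put
$y=2C_1R^{n-1}|p|$. As long as the solution has norm at most $y$ along a ray
of length at most $R$, variation of constants bounds its norm by
$y/2+C_1C_2R^ny^2$. If $0<|p|\le cR^{1-2n}$ with $c$ small, this is less
than $y$, and $y<1$. So $r(p)\ge R$, which is the estimate claimed.
\end{proof}

We shall use the following facts, for which see {\sc Demailly} \cite{De}.
Since $u$ is locally bounded off the origin, $(\ddb u)^n$ is a well-defined
Radon measure on $B$. If $u\le\nu\log|p|+C$ with $\nu>0$, it has a positive
atom at the origin. If $\rho$ is a test function equal to $1$ near the
compact set $\{u\le-R\}$, then
\begin{equation}\label{trunc}
\int\rho\,\bigl(\ddb\max(u,-R)\bigr)^n=\int\rho\,(\ddb u)^n.
\end{equation}
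Lastly, $(\ddb\varphi)^n$ is weakly continuous under locally uniform
convergence of continuous plurisubharmonic functions $\varphi$.

\section{Vanishing of the Lelong number and other results}\label{s5}

Fix $\sigma=e^{-9}$. A {\em step} leads from $p\ne0$ to a point $\Phi_t(p)$
with $|t|\le\sigma r(p)$. We say that $p\ne0$ is {\em $\epsilon$-conical} if
it has an exit time $a$ such that
\[
\bigl|\,r(\Phi_tp)-|t-a|\,\bigr|\le\epsilon\,r(p)
\qquad\text{for }|t|\le\sigma r(p).
\]
We show in this section that if every point near the origin lies within a
bounded number of steps of a point that is not $\epsilon$-conical, then $u$
has no logarithmic pole.

On $B\times\CC^*$, with points $q=(p,\tau)$, set
\[
U(q)=u(p)+\log|\tau|,\qquad W_s=\{U<-s\}.
\]
The affine group $\CC^*\times\CC$, with product
$(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\beta+\alpha\beta')$, acts
locally and holomorphically on the right by
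\[
(p,\tau)\cdot(\alpha,\beta)=(\Phi_{\tau\beta}(p),\alpha\tau),
\qquad|\tau\beta|<r(p).
\]
The generators are the holomorphic fields $V_1=\tau X$ and
$V_2=\tau\,\partial/\partial\tau$.

Let $G_s=\{(e^\zeta,\beta):|\zeta|<s,\ |\beta|<s\}$. By Lemma
\ref{radius}(b), if $q\in W_3$ and $g\in G_{1.1}$ then $q\cdot g$ is defined
and lies in $W_{1.8}$. Fix smooth functions $m,m^+\ge0$ on the group, with
$m$ positive exactly on $G_1$, and with $m^+$ equal to $1$ on $G_1$ and
compactly supported in $G_{1.1}$. For a bounded continuous plurisubharmonic
function $F$ on $W_1$ define, using left Haar measure,
\[
SF(q)=\int F(q\cdot g)\,m(g)\,dg,\qquad
S^+F(q)=\int F(q\cdot g)\,m^+(g)\,dg.
\]
These are bounded, continuous and plurisubharmonic on $W_3$. A derivative
along $V_i$ or $\ov V_i$ can be transferred to $m$ or $m^+$. So $SF$ and
$S^+F$ are smooth along the orbits, and each iterated derivative along these
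fields is bounded by a constant times $\sup|F|$. Let $\ell_F(q)\ge0$ be the
least eigenvalue of the Hermitian matrix $\bigl(V_i\ov V_jSF(q)\bigr)$,
which represents the Levi form of $SF$ on the orbit. We work in the region
\[
\Sigma=\{-8<U<-6\}.
\]

\begin{lemma}\label{base}
Let $F_0=e^U$. For each $\epsilon>0$ there is $c>0$ such that
$\ell_{F_0}(p,\tau)\ge c$ whenever $(p,\tau)\in\Sigma$ and $p$ is not
$\epsilon$-conical.
\end{lemma}

\begin{proof}
Otherwise there are $q_j=(p_j,\tau_j)\in\Sigma$, with no $p_j$
$\epsilon$-conical, such that $\ell_{F_0}(q_j)\to0$. The functions
$v_j(\beta)=U(q_j\cdot(1,\beta))$ are subharmonic, uniformly bounded and
uniformly Lipschitz on $\{|\beta|<2\}$. Passing to a subsequence, they
converge uniformly to some $v$. Then $F_0(q_j\cdot(\alpha,\beta))$ converges
to $f=|\alpha|e^{v(\beta)}$, and for some nonzero right-invariant field
\[
Z=x\alpha\pd\alpha+(y+x\beta)\pd\beta
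\]
the positive distribution $Z\ov Zf$ has integral zero against $m\,dg$. So
$f$ is harmonic on the orbits of $Z$ in $G_1$. Since $\log f$ is subharmonic
on them, $f$ is locally constant on them; that is,
$x/2+(y+x\beta)\,\partial v/\partial\beta=0$. Hence $v$ is harmonic on the
unit disk minus at most one point, and so on the whole disk.

Let $a_j$ be an exit time of $p_j$ and put $b_j=a_j/\tau_j$. Then
$e^6<|b_j|<e^8$, and we may assume $b_j\to b$. By Lemma \ref{radius}(c),
$v_j(\beta)+\log|\beta-b_j|\ge0$, with equality at $\beta=0$. The limit is a
nonnegative harmonic function vanishing at $0$, so it vanishes on the unit
disk. Thus $r(\Phi_tp_j)/|t-a_j|\to1$ uniformly for $|t|\le|\tau_j|/2$. As
$|\tau_j|/2>\sigma r(p_j)$, the point $p_j$ is $\epsilon$-conical for large
$j$, a contradiction.
\end{proof}

\begin{lemma}\label{spread}
For each integer $N\ge0$ and each $\epsilon>0$ there are a bounded
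continuous plurisubharmonic function $F_N$ on $W_1$ and a number $c>0$ with
the following property: $\ell_{F_N}(p,\tau)\ge c$ whenever
$(p,\tau)\in\Sigma$ and $N$ steps lead from $p$ to a point that is not
$\epsilon$-conical.
\end{lemma}

\begin{proof}
The case $N=0$ is Lemma \ref{base}. Given $F_N$, take $C>2\sup|SF_N|$ and
put
\[
F_{N+1}=\max\bigl(SF_N,\ C(U+4)\bigr)\ \text{ on }W_3,\qquad
F_{N+1}=C(U+4)\ \text{ on }W_1\setminus W_3.
\]
This equals $C(U+4)$ where $U\ge-3.5$ and $SF_N$ where $U\le-4.5$. So it is
bounded, continuous and plurisubharmonic.

Let $q=(p,\tau)\in\Sigma$, and let $p'=\Phi_t(p)$ be the first of $N+1$
steps ending at a point that is not $\epsilon$-conical. The element
$g_0=(r(p')/r(p),\,t/\tau)$ lies in a fixed compact subset of $G_1$, and
$U(q\cdot g_0)=U(q)$. By induction the Levi form of $F_{N+1}=SF_N$ on the
orbit is bounded below at $q\cdot g_0$. Its derivatives along the orbit are
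bounded, so it is bounded below at $q\cdot g$ for $g$ in a neighborhood of
$g_0$ of fixed size. Translation by such a $g$ acts on the span of $V_1,V_2$
by a matrix which is bounded together with its inverse. These $g$ therefore
contribute a definite amount to the Levi form of $SF_{N+1}$ at $q$, and the
contribution of the other $g$ is nonnegative.
\end{proof}

\begin{proposition}\label{vanish}
Let $F$ be a bounded continuous plurisubharmonic function on $W_1$. Assume
that $\ell_F\ge c>0$ at all points of $\Sigma$ with $|\tau|$ large enough.
Then there is no $\nu>0$ for which $u\le\nu\log|p|+O(1)$ near the origin.
\end{proposition}

\begin{proof}
Suppose there is such a $\nu$. Let $T$ be a large number. Below, $c_0$,
$c_1$, $C$, $C_1$ are positive constants independent of $T$. We work on
$B'\times A$, where
\[
B'=\{|p|<3/4\},\qquad A=\{T/2<\log|\tau|<3T\},
\]
and call the sets $B'\times\{\tau\}$ {\em slices}. Put $\kappa=d\tau/\tau$.
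By Lemma \ref{radius}(a), $|p|\le1/2$ at every point with $U\le0$ and
$\log|\tau|\ge T/2-2$.

\medskip\noindent{\em Step 1: smoothing.}
By convolution choose a smooth plurisubharmonic $F'$, uniformly close to $F$
near the compact set $\{U\le-1.5,\ T/2-2\le\log|\tau|\le3T+2\}$. Choose also
a smooth plurisubharmonic $\varphi$, uniformly close to $\max(u,-4T)$ on
$\{|p|<7/8\}$, and put $U'=\varphi+\log|\tau|$. If the approximations are
close enough (depending on $T$), then over $A$ we have $\ell_{F'}\ge c/2$ on
$\Sigma$, and $|U'-U|<1/10$ wherever $U$ or $U'$ is at least $-9$. By
(\ref{trunc}) and the facts recalled with it, we also have
\begin{equation}\label{mass}
c_0\le\int_{\{u<-3T\}}(\ddb\varphi)^n\le\int_{B'}(\ddb\varphi)^n\le C.
\end{equation}

\medskip\noindent{\em Step 2: a K\"ahler form of bounded volume.}
On the part of $W_3$ over $A$, the function
\[
P=S^+F'+e^{U'}+|p|^2+|\tau|^{-2}
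\]
is smooth, strictly plurisubharmonic and bounded independently of $T$. Let
$P_0=C_1(U'+4)$ with $C_1$ large. A regularized maximum of $P$ and $P_0$
equals $P$ where $U\le-5$ and $P_0$ where $U\ge-3.5$. It therefore extends
by $P_0$ to a smooth plurisubharmonic function $P_1$ on $B'\times A$. The
difference $P_1-P_0$ vanishes for $|p|>1/2$ and is bounded by $CT$. Put
\[
\omega=\ddb P_1,\qquad\omega_0=\ddb P_0=C_1\ddb\varphi.
\]
By Stokes' theorem and (\ref{mass}), each $\omega^j\wedge\omega_0^{n-j}$ has
integral at most $C$ on each slice. Hence
\begin{equation}\label{slices}
\int_{B'\times A}i\kappa\wedge\ov\kappa\wedge\omega^j\wedge\omega_0^{n-j}
\le CT,\qquad j=0,\dots,n.
\end{equation}
Let $\rho=\rho_0(T^{-1}\log|\tau|)$, where $\rho_0\ge0$ is a fixed test
function on $(1/2,3)$ equal to $1$ on $[1,2]$. Then
$\ddb\rho=O(T^{-2})\,i\kappa\wedge\ov\kappa$. Since $\omega_0^{n+1}=0$,
integration by parts and (\ref{slices}) give
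\begin{equation}\label{volume}
\int\rho\,\omega^{n+1}
=\int(P_1-P_0)\,\ddb\rho\wedge\sum_{j=0}^n\omega^j\wedge\omega_0^{n-j}
\le C.
\end{equation}
On $\Sigma$ the form $\omega=\ddb P$ is K\"ahler. Call a form on
$\Sigma\cap(B'\times A)$ {\em controlled} if its pointwise $\omega$-norm is
bounded independently of $T$.

\medskip\noindent{\em Step 3: two connection forms.}
Put $\xi=2\partial U'=2\partial\varphi+\kappa$. Then $\xi(V_2)=1$. Because
\[
\omega\ge\ddb e^{U'}=e^{U'}\bigl(\ddb U'+i\partial U'\wedge\db U'\bigr),
\]
both $\xi$ and $\db\xi$ are controlled.

Next put $\eta_j=\partial(\ov V_jSF')$ and $h_{ij}=\eta_j(V_i)$. On $\Sigma$
the matrix $(h_{ij})$ is bounded and has bounded inverse. Let $\theta$ be
the combination of $\eta_1,\eta_2$ determined by
\[
\theta(V_1)=0,\qquad\theta(V_2)=1.
\]
We claim that $\theta$ and $\db\theta$ are controlled. Let $|\cdot|_+$ be
the seminorm defined by $\ddb S^+F'\le\omega$; note that $|V_i|_+\le C$.
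Suppose $f(q)=\int F'(q\cdot g)\,m'(g)\,dg$ with $|m'|\le Cm^+$. Each
function $q\mapsto F'(q\cdot g)$ is plurisubharmonic, so the Cauchy-Schwarz
inequality gives
\[
|\partial\db f(v,\ov w)|\le C\,|v|_+|w|_+ .
\]
This applies to $f=SF'$ and to $f=\ov V_jSF'$. Since the $V_i$ are
holomorphic,
\[
\eta_j=\partial\db SF'(\cdot,\ov V_j),\qquad
\db\eta_j=-\partial\db(\ov V_jSF'),\qquad
\db h_{ij}=-V_i\lrcorner\,\db\eta_j .
\]
So these forms are controlled, and the claim follows. Holomorphy of the
$V_i$ also gives $V_i\lrcorner\,\db\theta=-\db(\theta(V_i))=0$ for $i=1,2$,
and $V_2\lrcorner\,\db\xi=0$.

\medskip\noindent{\em Step 4: comparison on a slice.}
Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on
$(-\infty,-7.5]$ and to $0$ on $[-6.5,\infty)$, and put $\psi=\chi(U')$. Let
$T\le\log|\tau|\le2T$. On the slice over $\tau$ the function $\psi$ has
compact support and equals $1$ on $\{u<-3T\}$, while $\db\psi$ has compact
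support in $\Sigma$. By Stokes' theorem and (\ref{mass}), the number
\[
I(\tau)=\int_{B'\times\{\tau\}}\db\psi\wedge\xi\wedge(\db\xi)^{n-1}
=-\int_{B'\times\{\tau\}}\psi\,(\db\xi)^n
\]
satisfies $|I(\tau)|\ge c_0$.

The field $V_1$ is tangent to the slice, has no zero in $\Sigma$, and
annihilates $\theta$ and $\db\theta$. So the $(n,n-1)$-form
$\theta\wedge(\db\theta)^{n-1}$ restricts to zero on the slice. Writing
$\gamma=\xi-\theta$ and
$\Pi_l=\sum_{j=0}^l(\db\xi)^j\wedge(\db\theta)^{l-j}$, with $\Pi_{-1}=0$, we
have the identity
\[
\xi\wedge(\db\xi)^{n-1}-\theta\wedge(\db\theta)^{n-1}
=\gamma\wedge\Pi_{n-1}-\db(\theta\wedge\gamma\wedge\Pi_{n-2}).
\]
Another application of Stokes' theorem yields
\[
I(\tau)=\int_{B'\times\{\tau\}}\Theta,\qquad
\Theta=\db\psi\wedge\gamma\wedge\Pi_{n-1}.
\]

\medskip\noindent{\em Step 5: integration in $\tau$.}
The $(n,n)$-form $\Theta$ is controlled, and $V_2\lrcorner\,\Theta=0$. The
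$(n+1,n)$-forms $\Theta\wedge\kappa$ and $\Theta\wedge\theta$ thus have the
same contraction with $V_2$, so they are equal. Consequently
\[
|\Theta\wedge\kappa\wedge\ov\kappa|=|\Theta\wedge\theta\wedge\ov\kappa|
\le C\,|\kappa|_\omega\,\omega^{n+1}.
\]
Integrate over $\Sigma_T=\Sigma\cap\{T\le\log|\tau|\le2T\}$. By Step 4, the
Cauchy-Schwarz inequality, (\ref{slices}) and (\ref{volume}),
\[
c_1T\le\int_{\Sigma_T}|\Theta\wedge\kappa\wedge\ov\kappa|
\le C\Bigl(\int_{\Sigma_T}\omega^{n+1}\Bigr)^{1/2}
\Bigl(\int_{\Sigma_T}i\kappa\wedge\ov\kappa\wedge\omega^n\Bigr)^{1/2}
\le C\sqrt T.
\]
This is false for large $T$.
\end{proof}

\section{Proofs of the main theorems}\label{s6}

\subsection{Proof of Theorem \ref{main}}

Model \ref{model} shows that (a) implies (b), and clearly (b) implies (c).
For the last implication we need a classical summability theorem
({\sc Ramis \& Sibuya} \cite{RS}, {\sc Braaksma} \cite{Bra}).

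\begin{theorem*}
Let $\Lambda$ be an invertible matrix and let $H$ be holomorphic near the
origin. The system $z^{k+1}dv/dz=\Lambda v+zH(z,v)$ has a unique formal
solution without constant term. It is $k$-summable in every direction in
which $z^k$ is not a positive multiple of an eigenvalue of $\Lambda$. In
particular, if all the directions in an open interval are of this kind,
there is an actual solution which is holomorphic for small $|z|$, and tends
to $0$ with $z$, on each closed subsector of the sector obtained by
enlarging the interval by $\pi/2k$ at both ends.
\end{theorem*}

Let $X$ be as in (c), and suppose (a) fails, so that the $\lambda_j$ lie in
an open half-plane. Take coordinates $(z,w)$ in which the linear part of $X$
is block diagonal with blocks $0$ and $\Lambda$. There is a formal invariant
curve $w=\hat\varphi(z)=O(z^2)$. The formal ideal generated by the
components of $X$ is also generated by $w-\hat\varphi(z)$ and
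$(Xz)(z,\hat\varphi(z))$. As the index is $k+1$, the last series is
$z^{k+1}+\cdots$ after rescaling $z$.

Let $\varphi$ be the Taylor polynomial of $\hat\varphi$ of degree $k+2$, and
substitute $w=\varphi(z)+z^{k+2}v$. Then
\[
Xz=z^{k+1}(1+zH_1(z,v)),\qquad Xv=\Lambda v+zH_2(z,v),
\]
with $H_1,H_2$ holomorphic. The orbits therefore satisfy a system as in the
quoted theorem. Because the eigenvalues lie in an open half-plane, some
interval of admissible directions is longer than $\pi/k$. We obtain an
invariant curve tending to the origin which is a graph over a $z$-sector of
opening slightly greater than $2\pi/k$.

On this curve the time function is $t(z)=-(kz^k)^{-1}(1+o(1))$. Choose
$\zeta_1$ and $\zeta_2=e^{2\pi i/k}\zeta_1$ with arguments interior to the
sector; they are distinct since $k\ge2$. As $\epsilon\to0^+$, the functions
$\epsilon^kt(\epsilon\zeta)$ converge to $-(k\zeta^k)^{-1}$ near $\zeta_1$
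and $\zeta_2$. By Hurwitz's theorem $t$ takes the same value at two distinct
points of the curve. A path joining them on the curve gives a closed path in
time along which a solution does not return to its initial value. This
contradicts semicompleteness. \qed

\subsection{Proof of Theorem \ref{spiral}}

For each integer $j\ge1$ there is a point $p_j$ with $0<|p_j|<1/j$ such that
every point reached from $p_j$ in at most $j$ steps is $(1/j)$-conical.
Indeed, suppose this fails for some $j$. Steps of length zero are allowed,
and $p\to0$ as $|\tau|\to\infty$ in $\Sigma$. So the function $F_j$ of Lemma
\ref{spread} satisfies the hypothesis of Proposition \ref{vanish}, whose
conclusion contradicts Proposition \ref{psh}.

Write $p=p_j$, and let $a$ be an exit time exhibiting $p$ as
$(1/j)$-conical. Fix $N$ so that $|e^s-1|\le\sigma/2$ for $|s|\le L/N$.
Given $s$ with $|s|<L$, consider the path $x\mapsto a-ae^{xs}$, $0\le x\le1$,
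and its points $t_l=a-ae^{ls/N}$, $l=0,\dots,N$. Note that
$e^{-L}|a|\le|t_l-a|\le e^L|a|$. We prove the following by induction on $l$,
where $o(\cdot)$ refers to $j\to\infty$ and is uniform in $s$:

\begin{itemize}
\item{\em The solution continues in $B$ along the path up to $t_l$. Its
value $y_l$ there is reached from $p$ in $l$ steps, and has an exit time
$a_l$, exhibiting it as $(1/j)$-conical, with $t_l+a_l=a+o(|a|)$.}
\end{itemize}

This is clear for $l=0$. If it holds for some $l<N$, then
$r(y_l)=(1+o(1))|t_l-a|$. The arc from $t_l$ to $t_{l+1}$ stays within
$(\sigma/2)|t_l-a|$ of $t_l$. So for large $j$ the solution continues along
it, and $y_{l+1}$ is one step from $y_l$; hence $y_{l+1}$ is
$(1/j)$-conical, with some exit time $a_{l+1}$. On the disk with center
$t_{l+1}$ and radius $(\sigma/4)e^{-L}|a|$, both $|t-t_l-a_l|$ and
$|t-t_{l+1}-a_{l+1}|$ are within $o(|a|)$ of the value of $r$ along the
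solution. A point of the plane is determined by its distances to the points
of a disk. Dividing by $|a|$ and using compactness, we get
$t_{l+1}+a_{l+1}=t_l+a_l+o(|a|)$, which completes the induction.

Thus for large $j$ the germ $s\mapsto\Phi_{a-ae^s}(p)$ continues in $B$
along every radius of $\{|s|<L\}$, and so extends to that disk. \qed

\subsection{Proof of Theorem \ref{jet}}

Suppose $|X(z)|\le C|z|^3$ on $B$. For $0<|y|\le1/4$, the solution through
$y$ has norm at most $2|y|$ while $|t|\le(8C|y|^2)^{-1}$. So there is $c>0$
with
\begin{equation}\label{lower}
|y|\ge c\,r(y)^{-1/2}\qquad\text{whenever }r(y)\ge1.
\end{equation}

Corollary \ref{annulus} with $L=2$ provides points $p_j\to0$ and numbers
$a_j$ with $|a_j|=r(p_j)\to\infty$. Let $z_j\colon\Omega_{p_j}\to B$ be the
maximal solution. By semicompleteness, $r(z_j(t))$ is the distance from $t$
to $\CC\setminus\Omega_{p_j}$. On the circle
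$\Gamma_j=\{|t-a_j|=|a_j|\}$ this distance is at least $|a_j|/2$. By Lemma
\ref{radius}(a), $\epsilon_j:=\max_{\Gamma_j}|z_j|$ tends to $0$.

The part $K_j$ of $\CC\setminus\Omega_{p_j}$ inside $\Gamma_j$ is a nonempty
compact union of holes, contained in $\{|t-a_j|\le e^{-2}|a_j|\}$. Fix
$R\ge4$. Take a point of $K_j$ with largest real part and add $R$ to it,
obtaining a point $s_j$ at distance $R$ from $K_j$. For large $j$ we have
$|s_j-a_j|\le|a_j|/2$ and $r(z_j(s_j))=R$.

Let $E$ be a maximal $1$-separated subset of $K_j$. By (*), a disk of radius
$R'\ge1$ contains at most $C'(R')^\delta$ points of $E$, with $C'$
independent of $j$. Apply Cauchy's formula on the interior of $\Gamma_j$
minus the disks of radius $2$ centered at the points of $E$. Since
$|z_j|<1$, summing over dyadic annuli about $s_j$ gives
\[
|z_j(s_j)|\le2\epsilon_j+\sum_{x\in E}\frac2{|s_j-x|-2}
\le2\epsilon_j+C''R^{\delta-1},
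\]
with $C''$ independent of $j$ and $R$. Letting $j\to\infty$ and using
(\ref{lower}), we find $cR^{-1/2}\le C''R^{\delta-1}$. As $\delta<1/2$, this
fails for large $R$. \qed

\end{document}
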